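\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{The}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Loss of memory implies concentration]{Loss of memory implies concentration for sequential dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that exponential loss of memory in the BV norm is enough, by itself, for a sequential dynamical system to satisfy an exponential concentration inequality for separately H\"older observables. This removes from a theorem of Aimino and Rousseau the lower bound on the densities and all the assumptions on expansion, distortion and number of branches. The result holds in every dimension, and also for Markov chains. Under a Lasota--Yorke inequality, loss of memory is moreover necessary for concentration to hold uniformly in the starting time.
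\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the rule governing an evolution changes from one step to the next, the state at time $n$ is $T_n\circ\dots\circ T_1(x)$ for a sequence of maps $(T_n)$, called a sequential dynamical system. Such a system usually preserves no measure. One draws $x$ from a reference measure, and studies its orbit as a non-stationary random process.

The basic mixing property in this setting is loss of memory: the images of two regular densities approach each other. Exponential rates were obtained for expanding and piecewise expanding maps in \cite{CR,OSY,GOT}, and sharp polynomial rates for intermittent maps in \cite{KL}; see \cite{CL} for recent work on random convex maps. For ergodic sums of piecewise expanding systems, one also knows the central limit theorem \cite{CR} and its speed of convergence \cite{DH}. These limit theorems use a lower bound on the densities, or a covering condition, in addition to loss of memory.

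Concentration inequalities reach far beyond ergodic sums. They give Gaussian bounds, at every finite time, for the fluctuations of any function of the orbit that is Lipschitz in each variable. Collet, Mart\'inez and Schmitt \cite{CMS} proved one for a piecewise expanding interval map whose invariant density is bounded below. Chazottes and Gou\"ezel \cite{CG} treated Young towers with exponential tails, which have been constructed for multidimensional piecewise expanding maps in \cite{Es}. There are related results for geometrically ergodic Markov chains \cite{DG}, for chains contracting a Wasserstein distance \cite{Kl}, and for finitary codings of independent fields \cite{CGT}. Korepanov and Lepp\"anen \cite{KL} obtained moment bounds for sequential systems that admit a full-branch inducing scheme.

The closest work is that of Aimino and Rousseau \cite{AR}. They prove the exponential concentration inequality for sequences of interval maps with a Lasota--Yorke inequality and exponential loss of memory in BV, under two further sets of hypotheses. First, the maps are piecewise $C^2$, with uniform bounds on the expansion, the second derivative and the number of branches. Second, the densities of all the images of Lebesgue measure are bounded below by a positive constant; this is the condition {\bf (Min)} of \cite{CR}.

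In this paper we show that both sets of hypotheses can be dropped. \emph{Any sequence of non-singular maps of $[0,1]^d$ with exponential loss of memory in BV satisfies an exponential concentration inequality} (Theorem \ref{th:main}). To our knowledge, this is new even for a single map whose transfer operator has a spectral gap on BV. We also prove a converse (Theorem \ref{th:converse}): under a Lasota--Yorke inequality, loss of memory is equivalent to concentration uniformly in the starting time, and even to a uniform weak law of large numbers.

The main difficulty is that loss of memory controls products of transfer operators, but not products in which multiplications by observables are inserted. We couple backward orbits so that they stay in common dyadic cubes of decreasing size. An entropy count shows that the intermediate observations can obstruct this at only a few scales, and we avoid most of those by shrinking the cubes at a random speed. The resulting bound on the probability of disagreement after $u$ steps is of order $1/u$, up to logarithms. This is not summable, but it suffices for a multiscale martingale decomposition. The condition {\bf (Min)} is avoided by proving each estimate uniformly over a class of weights placed on the final point of the orbit.

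Several ingredients are borrowed. The use of couplings for concentration goes back to Marton \cite{Ma}, and reversed martingales are used as in \cite{CMS,CG,AR}. The entropy count is the increment argument familiar from regularity lemmas \cite{Ta}. The multiscale decomposition adapts to nonlinear observables the dyadic method of \cite{PUW} for sums under the Maxwell--Woodroofe condition. Besov spaces built on nested partitions were applied to transfer operators in \cite{AS}.

\medskip
{\bf Outline of the paper.} Section \ref{sec:setting} presents the systems and our assumption. The concentration inequality is stated and proved in Section \ref{sec:main}, and some consequences are drawn in Section \ref{sec:app}. Section \ref{sec:converse} contains the converse. Appendix \ref{app:norm} establishes the properties of an auxiliary norm.

\section{Sequential dynamical systems of the unit cube}\label{sec:setting}

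\subsection{Generalities}

Let $X=[0,1]^d$, with the Lebesgue measure $m$ and the distance $|x-y|=\max_i|x^{(i)}-y^{(i)}|$. Integrals over $X$ are taken with respect to $m$.

Random transitions cause no extra work, so we allow them. A \emph{sequential system} is a sequence $(\Pi_n)_{n\ge1}$ of Markov kernels on $X$ with $m\Pi_n\ll m$. Non-singular maps $T_n$ correspond to $\Pi_ng=g\circ T_n$, and we then write $T_1^n=T_n\circ\dots\circ T_1$. The transfer operator $P_n$ is the positive contraction of $L^1(m)$ defined by
\[
\int P_nf\cdot g=\int f\cdot \Pi_ng,\qquad g\in L^\infty(m).
\]
We put $P_k^n=P_n\cdots P_k$, an empty product being the identity.

For $s\ge0$ and $0\le f\in L^1(m)$, let $\mu_{s,f}$ be the measure on sequences $(x_i)_{i\ge s}$ for which $x_s$ has density $f$, and $x_i$ has conditional law $\Pi_i(x_{i-1},\cdot)$ given the earlier coordinates. For maps, $\mu_{0,\one}$ is the law of the orbit $(T_1^nx)_{n\ge0}$ under $m$. The coordinates before and after time $t$ are conditionally independent given $x_t$, so the process read backwards is also a Markov chain.

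\subsection{A functional analytic framework}

Let $\D_k$ be the partition of $X$ into dyadic cubes of side $2^{-k}$, and let $\D_k(x)$ be the cube containing $x$. We write $E_k$ for the conditional expectation on $\D_k$ under $m$, and
\[
\omega_k(f)=\inf\{\|f-g\|_1 : g \text{ is $\D_k$-measurable}\}.
\]

\begin{Def}
A normed space $(\V,|\cdot|_v)$ of integrable functions, with $\|\cdot\|_1\le|\cdot|_v$, is \emph{admissible} if it contains the dyadic step functions and there are $\beta>1$ and $C>0$ such that
\begin{equation}\label{eq:adm}
\omega_k(f)\le C\beta^{-k}|f|_v,\qquad |g|_v\le C\beta^k\|g\|_1
\end{equation}
for all $k\ge0$, all $f\in\V$ and all $\D_k$-measurable $g$.
\end{Def}

The main example is BV, with $|f|_v=\|f\|_1+{\rm V}(f)$, where ${\rm V}(f)$ is the total mass of the distributional gradient in $(0,1)^d$. Here $\beta=2$. The first inequality is Poincar\'e's inequality on each cube, and the second holds because $I\in\D_k$ has perimeter at most $2d\,2^km(I)$. By scaling, the Sobolev spaces $W^{\gamma,1}$ with $0<\gamma<1$ are also admissible, with $\beta=2^\gamma$.

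From now on $\V$ is a fixed admissible space. We shall work with the weaker, Besov type norm
\[
\|f\|=\|f\|_1+\sum_{k\ge0}\lambda^k\omega_k(f),\qquad \lambda=\sqrt\beta.
\]
For measurable $\phi\ge0$ we set
\[
[\phi]=\sup\Big\{\int|f|\,\phi : \|f\|\le1\Big\}.
\]
Observe that $\|\one\|=[\one]=1$.

\subsection{Exponential loss of memory}

Our only assumption is the following.

\begin{description}
\item[(Dec)] There are $C_0>0$ and $\theta_0\in(0,1)$ such that, for all $0\le k<n$ and all $f\in\V$ with $\int f=0$,
\[
|P_n\one|_v\le C_0,\qquad |P_{k+1}^nf|_v\le C_0\theta_0^{n-k}|f|_v .
\]
\end{description}

It holds with $\V={\rm BV}$ for all the systems considered in \cite{AR}, where the bound on $P_n\one$ is part of the Lasota--Yorke condition $(D_r)$. It also holds for a single map whose transfer operator has a spectral gap on $\V$, with $1$ a simple eigenvalue and no other eigenvalue of modulus one.

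Below, $C$ denotes constants that may change from line to line. They depend only on $d$, on the constants in \eqref{eq:adm} and (Dec), and on the parameters $\alpha,R,R'$ introduced later. The same applies to $O(\cdot)$. The next lemma is proved in Appendix \ref{app:norm}.

\begin{Lem}\label{lem:norm}
Let $\|f\|<\infty$ and $k\ge0$.
\begin{enumerate}
\item[(a)] $\|\,|f|\,\|\le\|f\|$, $\|E_kf\|\le\|f\|$ and $\|f-E_kf\|_1\le2\lambda^{-k}\|f\|$.
\item[(b)] $\sum_{I\in\D_k}\|\one_If\|\le C\lambda^k\|f\|$.
\item[(c)] $\|g\|\le C\|g\|_1^{1/2}|g|_v^{1/2}$ for all $g\in\V$.
\item[(d)] If {\rm (Dec)} holds and $\theta=\sqrt{\theta_0}$, then for all $n\ge k$,
\[
\|P_{k+1}^nf\|\le C\Big(\Big|\int f\Big|+\theta^{n-k}\|f\|\Big).
\]
\end{enumerate}
\end{Lem}

\subsection{The minoration condition}

The condition {\bf (Min)} asks that $\inf_n\operatorname{ess\,inf}P_1^n\one>0$. It does not follow from (Dec). To see this, fix $c_0>0$ and consider the interval maps
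\[
T(x)=b+c\,(Nx\bmod1),\qquad N\in\mathbb N,\quad c_0\le c\le1,\quad 0\le b\le1-c,\quad Nc\ge3 .
\]
The transfer operator is $Pf(y)=c^{-1}g((y-b)/c)$ on $[b,b+c]$ and $0$ elsewhere, with $g(u)=N^{-1}\sum_{j=0}^{N-1}f((u+j)/N)$. If $\int f=0$, then $\int g=0$, so that $|g(0^+)|+|g(1^-)|\le{\rm V}(g)$. Hence ${\rm V}(Pf)\le 2{\rm V}(g)/c\le\frac23{\rm V}(f)$, and every sequence of such maps satisfies (Dec) in BV. Yet {\bf (Min)} fails as soon as one map has $c<1$, and the number of branches need not be bounded.

\section{A concentration inequality}\label{sec:main}

Fix $\alpha\in(0,1]$. A function $K$ of finitely many variables $x_i\in X$ is \emph{separately H\"older with constants $(L_i)$} if replacing a single variable $x_i$ by $x_i'$ changes $K$ by at most $L_i|x_i-x_i'|^\alpha$. Our main result is the following.

\begin{The}\label{th:main}
Assume {\rm (Dec)}, and let $R\ge1$. There is $C>0$ with the following property. Let $s\ge0$, let $f$ be a probability density with $|f|_v\le R$, and put $\mu=\mu_{s,f}$. Then, for all $n\ge1$ and every $K(x_s,\dots,x_{s+n-1})$ that is separately H\"older with constants $(L_i)$,
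\begin{equation}\label{eq:main}
\E_\mu\, e^{K-\E_\mu K}\le\exp\Big(C\sum_iL_i^2\Big).
\end{equation}
\end{The}

By Chernoff's bound, it follows that
\begin{equation}\label{eq:tail}
\mu(K-\E_\mu K>\epsilon)\le\exp\Big(-\frac{\epsilon^2}{4C\sum_iL_i^2}\Big),\qquad \epsilon>0.
\end{equation}
The main theorem of \cite{AR} is contained in the case $d=\alpha=1$, $\V={\rm BV}$, $s=0$, $f=\one$. For a single map with a spectral gap, one may take for $f$ the invariant density. The proof uses both inequalities in \eqref{eq:adm}, and we make no claim about loss of memory in other norms, such as H\"older or quasi-H\"older norms.

We need some notation. A \emph{block} is an interval of integers $B=[s,t)$. We write $x_B=(x_i)_{i\in B}$ and $L_B=(\sum_{i\in B}L_i^2)^{1/2}$. Let $\HH_B$ be the set of functions of $x_B$ that are separately H\"older with constants $(L_i)_{i\in B}$. Modulo constants, it is compact for the uniform norm. The suprema over $\HH_B$ that appear below can therefore be taken over countable sets, and are measurable.

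An \emph{observable on $B$} is a bounded measurable function $F(x_B,z)$, where $z$ is a parameter, such that $F(\cdot,z)\in\HH_B$ for every $z$. It is \emph{centered} for a probability measure $\nu$ if $\int F(\cdot,z)\,d\nu=0$ for every $z$. No regularity in $z$ is required.

The theorem will be deduced from a moment bound that allows a weight on the final point.

\begin{Pro}\label{pro:moments}
Let $f$ be a probability density with $\|f\|\le R$, and put $\mu=\mu_{s,f}$. Let $F$ be an observable on $B=[s,t)$, with parameter in $X$, that is centered for $\mu$. For all $\phi\ge0$ with $[\phi]\le1$ and all integers $p\ge1$,
\[
\int|F(x_B,x_t)|^p\,\phi(x_t)\,d\mu\le(CpL_B)^p .
\]
\end{Pro}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:norm}(c), we may increase $R$ and assume that $\|f\|\le R$ and $R\ge2$. Choose $\eta>0$ with $Ce\eta\le1/2$, where $C$ is the constant of Proposition \ref{pro:moments}. Call a block $B$ \emph{small} if $L_B\le\eta$. For $B=[i,j)$, let $\nu_B$ be the law of $x_B$ under $\mu_{i,\one}$.

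\smallskip
\emph{One block.} Suppose that $B=[i,j)$ is small or is a single site, and let $F$ be an observable on $B$ centered for $\nu_B$. We claim that, for all $g$ and $\phi\ge0$,
\begin{equation}\label{eq:oneblock}
\int e^{F(x_B,x_j)}\phi(x_j)\,d\mu_{i,|g|}\le\Lambda_B\,\|g\|\,[\phi],\qquad \Lambda_B=Ce^{L_B^2/\eta}.
\end{equation}
If $B$ is a single site that is not small, then $|F|\le L_B\le L_B^2/\eta$, and Lemma \ref{lem:norm}(a),(d) gives the claim.

If $B$ is small, we may assume $\|g\|=[\phi]=1$. The density $\tilde g=(1+|g|)/\int(1+|g|)$ satisfies $\|\tilde g\|\le2$, and $2\mu_{i,\tilde g}$ dominates both $\mu_{i,\one}$ and $\mu_{i,|g|}$. Put $c(z)=\int F(\cdot,z)\,d\mu_{i,\tilde g}$. Proposition \ref{pro:moments}, with $p=1$, $\phi=\one$ and $z$ frozen, gives
\[
|c(z)|\le\int|F(\cdot,z)-c(z)|\,d\nu_B\le 2\int|F(\cdot,z)-c(z)|\,d\mu_{i,\tilde g}\le C.
\]
Expanding the exponential and using the proposition for every $p$, we also get $\int e^{|F-c|}\phi(x_j)\,d\mu_{i,\tilde g}\le C$. This proves \eqref{eq:oneblock}.

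\smallskip
\emph{Concatenation.} Put $L^2=\sum_iL_i^2$. Going from left to right, cut $[s,s+n)$ into blocks $B_b=[s_b,s_{b+1})$, $1\le b\le N$, each as long as possible subject to being small or a single site. The union of two consecutive blocks is not small, so $N\le1+2L^2/\eta^2$. Write $K=c+\sum_bK_b$, where $c=\int K\,d\nu_{B_1}\cdots d\nu_{B_N}$ and
\[
K_b=\int K\,d\nu_{B_1}\cdots d\nu_{B_{b-1}}-\int K\,d\nu_{B_1}\cdots d\nu_{B_b}.
\]
Then $K_b$ is an observable on $B_b$, centered for $\nu_{B_b}$, whose parameter consists of the later coordinates. Define $G_1=f$ and
\[
G_{b+1}(y)=P_{s_b+1}^{s_{b+1}}G_b(y)\cdot\sup_F\,\E_{\mu_{s_b,G_b}}\big(e^F\mid x_{s_{b+1}}=y\big),
\]
where $F$ ranges over the $\nu_{B_b}$-centered elements of $\HH_{B_b}$. By the Markov property,
\[
\int e^{K_b}\Psi\,d\mu_{s_b,G_b}\le\int\Psi\,d\mu_{s_{b+1},G_{b+1}}
\]
for every function $\Psi\ge0$ of $(x_i)_{i\ge s_{b+1}}$. Hence $\E_\mu e^{K-c}\le\int G_{N+1}$.

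For $G\ge0$, set $\|G\|_*=\sup_{[\phi]\le1}\int G\phi$, so that $\int G\le\|G\|_*\le\|G\|$. Choose $F(\cdot,y)$, measurably in $y$, attaining at least half of the supremum above. Then
\[
\int G_{b+1}\phi\le2\int G_b\phi',\qquad \phi'(x)=\E\big(e^{F(x_{B_b},x_{s_{b+1}})}\phi(x_{s_{b+1}})\mid x_{s_b}=x\big).
\]
Inequality \eqref{eq:oneblock} says precisely that $[\phi']\le\Lambda_{B_b}[\phi]$. Thus $\|G_{b+1}\|_*\le2\Lambda_{B_b}\|G_b\|_*$, and
\[
\log\E_\mu e^{K-c}\le C(N+L^2)\le C(1+L^2).
\]
The same bound for $-K$, together with Jensen's inequality, gives $c-\E_\mu K\le C(1+L^2)$. This proves \eqref{eq:main} when $L>\eta$. When $L\le\eta$, Proposition \ref{pro:moments} gives directly
\[
\E_\mu e^{K-\E_\mu K}\le1+\sum_{p\ge2}\frac{(CpL)^p}{p!}\le1+CL^2.\qedhere
\]
\end{proof}

We turn to Proposition \ref{pro:moments}, and fix $\mu=\mu_{s,f}$ as in its statement. It is convenient to extend the process to all times $i<s$ by independent variables of density $f$. This amounts to redefining $P_ig=f\int g$ for $i\le s$, and Lemma \ref{lem:norm}(d) remains valid. The density $h_i$ of $x_i$ satisfies $\|h_i\|\le C$ for all $i\in\mathbb Z$.

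A \emph{weight at time $t$} is a function $\phi\ge0$ with $\int\phi h_t=1$. It defines the probability measure $\mu^\phi=\phi(x_t)\mu$, which has the same backward transitions as $\mu$ from time $t$ downwards. For $i\le t$, the function $\phi_i=\Pi_{i+1}\cdots\Pi_t\phi$ is a weight at time $i$, and $\mu^{\phi_i}$ agrees with $\mu^\phi$ on the coordinates up to $i$. By Lemma \ref{lem:norm}(d), $[\phi_i]\le C[\phi]$.

For a block $B$ whose first site on the right outside $B$ is $t$, we measure the influence of $x_t$ on $x_B$ by
\[
\Gamma_B(y)=\sup_{F\in\HH_B}\big|\E_\mu(F\mid x_t=y)-\E_\mu F\big| .
\]
The key estimate is the following.

\begin{Lem}\label{lem:key}
Let $n\ge3$, and let $B=[s',t)$ have at most $n$ sites. If $\phi$ is a weight at time $t$ with $[\phi]\le R'$, then
\[
\int\Gamma_B(x_t)\,d\mu^\phi\le C\sum_{i\in B}L_i\min\Big(1,\frac{\log^{10}n}{t-i}\Big).
\]
\end{Lem}

Since it holds for all weights, this bound on the mean improves itself to a bound on every moment.

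\begin{Cor}\label{cor:key}
Under the same assumptions, for every $p\ge1$,
\[
\|\Gamma_B(x_t)\|_{L^p(\mu^\phi)}\le C(p+\log^{10}n)^{3/4}\sum_{i\in B}L_i(t-i)^{-3/4}.
\]
\end{Cor}

\begin{proof}
Put $A=\log^{10}n$, and call $\Sigma$ the sum on the right. Let $\ell\ge1$ be an integer, and let $S\subset X$ satisfy $\mu^\phi(x_t\in S)\ge\theta^\ell$. The weight $\psi=\phi\one_S/\mu^\phi(x_t\in S)$ has $[\psi]\le R'\theta^{-\ell}$. If $\|g\|\le1$, write $|g|=h_{t-\ell}\int|g|+g_0$, where $\int g_0=0$ and $\|g_0\|\le C$. Then
\[
\int|g|\,\psi_{t-\ell}=\int|g|+\int P_{t-\ell+1}^tg_0\cdot\psi\le1+C\theta^\ell[\psi]\le C .
\]
So $[\psi_{t-\ell}]\le C$, and Lemma \ref{lem:key} applies to this weight and to $B'=\{i\in B:i<t-\ell\}$. Freezing the coordinates in $B\setminus B'$, we see that
\[
\Gamma_B(x_t)\le2\sum_{i\in B\setminus B'}L_i+\E_\mu\big(\Gamma_{B'}(x_{t-\ell})\mid x_t\big),
\]
where the last term is zero if $B'$ is empty. Now $\min(1,\frac A{u-\ell})\le\min(1,\frac{A+\ell}u)$ for $u>\ell$. Therefore
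\[
\int\Gamma_B(x_t)\,d\mu^\psi\le C\sum_{i\in B}L_i\min\Big(1,\frac{A+\ell}{t-i}\Big)\le C_1(A+\ell)^{3/4}\Sigma,
\]
with $C_1$ independent of $\ell$ and $S$. This cannot hold for $S=\{\Gamma_B>C_1(A+\ell)^{3/4}\Sigma\}$, so that set has probability less than $\theta^\ell$. Integrating these tail bounds gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:moments}]
We may assume $p\ge2$. Replacing $\phi$ by $(1+\phi)/\int(1+\phi)h_t$, whose denominator lies between $1$ and $C$, we may also assume that $\phi$ is a weight with $[\phi]\le2$. Write $\|\cdot\|_p$ for the norm of $L^p(\mu^\phi)$, and $\F_j=\sigma(x_j,\dots,x_t)$. Conditional expectations on $\F_j$ are the same under $\mu$ and $\mu^\phi$. Put $B_0=[s,t)$ and $L=L_{B_0}$.

\smallskip
\emph{A tree of blocks.} Starting from $B_0$, we split each block $B=[i,j)$ of length $n>p$ into $B^-=[i,\tau)$ and $B^+=[\tau,j)$, with $n/3\le\tau-i\le2n/3$. Blocks of length at most $p$ are leaves. There are at least $n/6$ possible values of $\tau$, and
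\[
\sum_\tau\sum_{i\le l<\tau}L_l(\tau-l)^{-3/4}\le4n^{1/4}\sum_{l\in B}L_l\le4n^{3/4}L_B .
\]
We choose $\tau$ so that the inner sum is at most $24n^{-1/4}L_B$. Corollary \ref{cor:key}, applied to the weights $\phi_\tau$ and $\one$, then yields
\begin{equation}\label{eq:cut}
\|\Gamma_{B^-}(x_\tau)\|_p+\E_\mu\Gamma_{B^-}(x_\tau)\le C(p^{3/4}+n^{1/8})n^{-1/4}L_B .
\end{equation}
For $k\ge0$, let $\mathcal T_k$ be the set of blocks of the tree with $p(3/2)^k<n\le p(3/2)^{k+1}$. The blocks of $\mathcal T_k$ are pairwise disjoint, because a child is at most $2/3$ as long as its parent. On $\mathcal T_k$, the right side of \eqref{eq:cut} is at most $\gamma_kL_B$, for numbers $\gamma_k$ with $\sum_k\gamma_k\le C\sqrt p$.

\smallskip
\emph{Decomposition of $F$.} To each block $B=[i,j)$ of the tree we attach an observable $F_B$ on $B$, centered for $\mu$, with parameter $(x_j,\dots,x_t)$. We start from $F_{B_0}=F$. Let $\mu_B$ denote the law of $x_B$ under $\mu$. If $B$ is not a leaf, set
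\[
G=\int F_B\,d\mu_{B^-},\qquad \kappa_B=\int G\,d\mu_{B^+},\qquad F_{B^-}=F_B-G,\qquad F_{B^+}=G-\kappa_B .
\]
Thus $F_B=F_{B^-}+F_{B^+}+\kappa_B$, and $\kappa_B$ is $\F_j$-measurable. Integrating this identity against $\mu_B$, with the parameter frozen, gives
\[
|\kappa_B|=\Big|\int F_{B^-}\,d\mu_B\Big|\le\E_\mu\Gamma_{B^-}(x_\tau).
\]
Put $e_B=\E(F_B\mid\F_j)$. The Markov property gives $|e_B|\le\Gamma_B(x_j)$. If $B$ is not a leaf,
\begin{equation}\label{eq:spine}
e_B=\E(e_{B^-}\mid\F_j)+e_{B^+}+\kappa_B .
\end{equation}
Define $M_B=F_B-e_B$ for a leaf, and $M_B=e_{B^-}-\E(e_{B^-}\mid\F_j)$ otherwise. In the second case, \eqref{eq:spine} gives $F_B-e_B=(F_{B^-}-e_{B^-})+(F_{B^+}-e_{B^+})+M_B$. Hence
\[
F=e_{B_0}+\sum_BM_B .
\]

\emph{Estimates.} Each $M_B$ is $\F_i$-measurable and satisfies $\E(M_B\mid\F_j)=0$. Along any family of disjoint blocks, read from right to left, the $M_B$ are therefore martingale differences. Such differences satisfy $\|\sum M_B\|_p^2\le(p-1)\sum\|M_B\|_p^2$ for $p\ge2$, by \cite[Theorem 2.1]{Ri}.

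For a leaf, $|F_B|\le\sum_{l\in B}L_l\le\sqrt p\,L_B$, so $\|M_B\|_p\le2\sqrt p\,L_B$. For $B\in\mathcal T_k$, \eqref{eq:cut} gives $\|M_B\|_p\le2\gamma_kL_B$. Treating the leaves and each $\mathcal T_k$ separately, we obtain
\[
\Big\|\sum_BM_B\Big\|_p\le2\sqrt p\,\Big(\sqrt p+\sum_k\gamma_k\Big)L\le CpL .
\]
Finally, iterate \eqref{eq:spine} along the rightmost branch of the tree, which meets each $\mathcal T_k$ at most once. By \eqref{eq:cut}, this gives $\|e_{B_0}\|_p\le(\sqrt p+\sum_k\gamma_k)L\le C\sqrt p\,L$.
\end{proof}

It remains to establish the key estimate.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $q$, and then $r$, be the least positive integers with
\begin{equation}\label{eq:qr}
2^{-\alpha q}\le n^{-1},\qquad \lambda^{-q}\le n^{-4},\qquad \theta^r\lambda^{q+2}\le n^{-4}.
\end{equation}
Both are $O(\log n)$. We read the process backwards in steps of length $r$, and set
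\[
t_u=t-ur,\qquad y_u=x_{t_u},\qquad a_u=\big(\D_q(x_i)\big)_{t_{u+1}\le i<t_u}.
\]
The \emph{word} $a_u$ lies in $\mathcal A=(\D_q)^r$, and $\log\sharp\mathcal A=O(\log^2n)$. The words with $0\le u<n$ cover $B$. Let $Q_u(y,\cdot)$ be the law of $(a_u,y_{u+1})$ given $y_u=y$.

\smallskip
\emph{Step 1: dependence on the starting point.} Fix $u$. For $a\in\mathcal A$ and a dyadic cube $I$, put
\[
v_{a,I}=h_{t_u}\,Q_u(\cdot,\{a\}\times I),\qquad v_I=\sum_av_{a,I}=P_{t_{u+1}+1}^{t_u}(\one_Ih_{t_{u+1}}).
\]
The function $v_{a,I}$ is obtained from $\one_Ih_{t_{u+1}}$ by doing the following $r$ times: multiply by the indicator of a letter of $a$, then apply one transfer operator. Lemma \ref{lem:norm}(b),(d) therefore gives, for every $k\ge0$,
\begin{equation}\label{eq:v}
\sum_{I\in\D_k}\|v_I\|\le C(1+\theta^r\lambda^k),\qquad
\sum_a\sum_{I\in\D_k}\|v_{a,I}\|\le C\lambda^k(C\lambda^q)^r\le n^{-4}\lambda^{k+w}.
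\end{equation}
Here $w=O(\log^2n)$ is a positive integer, independent of $u$ and $k$, which we now fix.

For $k\ge q$, let $\xi_k(y)$ be the $\ell^1$ distance between two laws of $\D_{k+2}(y_{u+1})$ under $\mu$: its law given $y_u=y$, and its law given $y_u\in\D_k(y)$. For $k\ge q+w$, define $\zeta_k(y)$ in the same way for the pair $(a_u,\D_{k-w}(y_{u+1}))$. Put
\[
\varepsilon_u=\sum_{q\le k\le q+u}\xi_k+\sum_{q+w\le k\le q+u}\zeta_k .
\]
We claim that
\begin{equation}\label{eq:eps}
\int\varepsilon_u(y_u)\,d\mu^\phi+\int\varepsilon_u(y_u)\,d\mu\le Cn^{-3},\qquad 1\le u<n .
\end{equation}
Write $h=h_{t_u}$. Each term of $\varepsilon_u$ has the form $\chi=\sum_j|v_j/h-E_kv_j/E_kh|$, where the $v_j$ are nonnegative and have sum $h$. By \eqref{eq:qr} and \eqref{eq:v}, they satisfy $\sum_j\|v_j\|\le Cn^{-4}\lambda^k$ in both cases. Moreover,
\[
h\chi\le\sum_j|v_j-E_kv_j|+|h-E_kh|\le g,\qquad\text{where } g=2\sum_j|v_j-E_kv_j| .
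\]
Lemma \ref{lem:norm}(a) gives $\int g\le Cn^{-4}$ and $\|g\|\le Cn^{-4}\lambda^k$. Since $\theta^{ur}\lambda^{q+u}\le1$ for $u\ge1$, we get
\[
\int\chi(y_u)\,d\mu^\phi\le\int P_{t_u+1}^tg\cdot\phi\le C\Big(\int g+\theta^{ur}\|g\|\Big)\le Cn^{-4}.
\]
The same holds for $\phi=\one$, and summing over $k$ proves \eqref{eq:eps}.

For $u=0$ we use another estimate. The $\ell^1$ distance between the law of $\D_q(y_1)$ given $y_0$ and its law under $\mu$ has $\mu^\phi$-mean
\begin{equation}\label{eq:first}
\sum_{I\in\D_q}\int\Big|P_{t_1+1}^t\Big(\one_Ih_{t_1}-h_{t_1}\int_Ih_{t_1}\Big)\Big|\,\phi\le C\theta^r\lambda^q\le Cn^{-4}.
\end{equation}

\emph{Step 2: few scales are critical.} Set
\[
\delta=\frac1{25(w+1)},\qquad D=\lceil3(w+1)\log n\rceil .
\]
Let $H_{u,y}(k)$ be the conditional entropy of $a_u$ given $\D_k(y_{u+1})$, under $Q_u(y,\cdot)$. It is nonincreasing in $k$ and lies in $[0,\log\sharp\mathcal A]$. Call an integer $j\ge q+D+w$ \emph{critical} for $(u,y)$ if
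\[
H_{u,y}(j-D-w)-H_{u,y}(j+2)>\delta^2 .
\]
When these differences are summed over $j$, each increment of $H_{u,y}$ is counted at most $D+w+2$ times. So, for every $u$ and $y$, the number of critical integers is at most
\begin{equation}\label{eq:crit}
(D+w+2)\,\delta^{-2}\log\sharp\mathcal A=O(\log^9n).
\end{equation}

\emph{Step 3: coupling one transition.} Let $1\le u<n$ and $q\le k\le q+u$, and let $y,y'$ lie in the same cube of $\D_k$. We consider couplings of $Q_u(y,\cdot)$ and $Q_u(y',\cdot)$.
\begin{enumerate}
\item[(i)] There is a coupling for which the two cubes $\D_{k+2}(y_{u+1})$ differ with probability at most $\varepsilon_u(y)+\varepsilon_u(y')$.
\item[(ii)] Suppose in addition that $\varepsilon_u(y),\varepsilon_u(y')\le\delta$, and that $j-D\le k\le j$ for some $j\ge q+D+w$ that is critical for neither $(u,y)$ nor $(u,y')$. Then there is a coupling for which the two pairs $(a_u,\D_{k-w}(y_{u+1}))$ differ with probability at most $\varepsilon_u(y)+\varepsilon_u(y')$, and the two pairs $(a_u,\D_{k+2}(y_{u+1}))$ differ with probability at most $4\delta$.
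\end{enumerate}
Assertion (i) follows from the definition of $\xi_k$, by maximal coupling.

For (ii), let $\pi,\pi'$ be the two laws of $(a,J)=(a_u,\D_{k+2}(y_{u+1}))$, and let $I\in\D_{k-w}$ denote the cube containing $J$. Put $\tilde\pi(a,J)=\pi(a,I)\,\pi(J\mid I)$, and define $\tilde\pi'$ likewise. Conditional laws on null cubes are chosen arbitrarily. The relative entropy of $\pi$ with respect to $\tilde\pi$ equals $H_{u,y}(k-w)-H_{u,y}(k+2)$, which is at most $\delta^2$. Pinsker's inequality gives $\|\pi-\tilde\pi\|_1\le\sqrt2\,\delta$, and similarly $\|\pi'-\tilde\pi'\|_1\le\sqrt2\,\delta$. Also,
\begin{align*}
\|\tilde\pi-\tilde\pi'\|_1&\le\sum_{a,I}|\pi(a,I)-\pi'(a,I)|+2\sum_J|\pi(J)-\pi'(J)|\\
&\le\zeta_k(y)+\zeta_k(y')+2\xi_k(y)+2\xi_k(y')\le4\delta .
\end{align*}
Thus $\frac12\|\pi-\pi'\|_1\le4\delta$. Place the mass $\min(\pi,\pi')$ on the diagonal, and couple the two remainders maximally with respect to $(a,I)$. This coupling is maximal both for $(a,J)$ and for $(a,I)$, which proves (ii).

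In both cases, the exact points are then drawn from their conditional laws. The construction is measurable in $(y,y')$.

\smallskip
\emph{Step 4: coupling the backward orbits.} Let $y_0$ have density $\phi h_t$. Let $U$ be independent of $y_0$ and uniform on $[0,1)$, and define the target scales
\[
j_u=q+\lfloor uU\rfloor .
\]
We construct two processes $(a_u,y_{u+1})_{u<n}$ and $(a'_u,y'_{u+1})_{u<n}$, together with \emph{delays} $\Delta_u$. Until the coupling is declared \emph{broken}, we shall have
\begin{equation}\label{eq:inv}
0\le\Delta_u\le D,\qquad \D_{k_u}(y_u)=\D_{k_u}(y_u'),\qquad\text{where } k_u=j_u-\Delta_u .
\end{equation}
Once it is broken, the two processes continue independently with the kernels $Q_u$.

At stage $0$, couple $Q_0(y_0,\cdot)$ with the law of $(a_0,y_1)$ under $\mu$, maximally with respect to $\D_q(y_1)$. If the two cubes agree, set $\Delta_1=0$; otherwise the coupling breaks. At stage $u\ge1$, it breaks at once if $\varepsilon_u(y_u)$ or $\varepsilon_u(y_u')$ exceeds $\delta$. If not, there are two cases.
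\begin{itemize}
\item The stage is \emph{blind} if $j_u<q+D+w$, or if $j_u$ is critical for $(u,y_u)$ or $(u,y'_u)$. We then use (i) with $k=k_u$. If the cubes in $\D_{k_u+2}$ agree, we set $\Delta_{u+1}=\max(\Delta_u-1,0)$. Otherwise the coupling breaks.
\item If the stage is not blind, we use (ii) with $k=k_u$ and $j=j_u$. If the words and the cubes in $\D_{k_u+2}$ agree, we set $\Delta_{u+1}=\max(\Delta_u-1,0)$. Failing that, if the words and the cubes in $\D_{k_u-w}$ agree, we set $\Delta_{u+1}=\Delta_u+w+1$; the coupling then breaks \emph{by overflow} if this number exceeds $D$. In the remaining case the coupling breaks.
\end{itemize}
Since $j_1=q$ and $j_{u+1}-j_u\in\{0,1\}$, these rules maintain \eqref{eq:inv}. We have $\Delta_u=0$ as long as $j_u<q+D+w$. Hence $q\le k_u\le q+u$, as Step 3 requires.

At each stage $u\ge1$, each process moves according to $Q_u$, whatever the joint history. So, given $(U,y_0)$, the first process has the law $\mu(\,\cdot\mid x_t=y_0)$ and the second has the law $\mu$. In particular, $U$ is independent of $y_u$, and it is also independent of $y_u'$.

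\smallskip
\emph{Step 5: probability of disagreement.} By \eqref{eq:eps}, \eqref{eq:first} and Markov's inequality, the coupling breaks for a reason other than overflow with probability at most
\[
Cn^{-4}+Cn\cdot n^{-3}(1+\delta^{-1})\le C/n .
\]
To control overflow, put $Z_u=e^{\Delta_u/(w+1)}$ if $\Delta_u$ has been defined, and $Z_u=0$ otherwise. Given the history up to stage $u$, the delay increases with probability at most $4\delta$. Since $e^{-1/(w+1)}+4e\delta\le1$, the conditional mean of $Z_{u+1}$ is at most
\[
\max\big(1,e^{-1/(w+1)}Z_u\big)+4e\delta Z_u\le1+Z_u .
\]
Thus $\E Z_u\le u$, and overflow has probability at most $n^2e^{-D/(w+1)}\le1/n$.

For $u\ge1$, the variable $j_u-q$ is uniform on $\{0,\dots,u-1\}$, and it is independent of each of $y_u$ and $y'_u$. By \eqref{eq:crit}, stage $u$ is blind with probability at most $C\log^9n/u$. If the coupling never breaks and stage $u$ is not blind, then $a_u=a_u'$.

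A site $i\in B$ belonging to the word $a_u$ satisfies $t-i\le(u+1)r$ and $t-i\le n$. The two letters at $i$ therefore differ with probability at most
\[
C\min\Big(1,\frac{\log^{10}n}{t-i}\Big).
\]
This also holds for $u=0$, since then $t-i\le r$.

Finally, moving every $x_i$ to the center of $\D_q(x_i)$ changes any $F\in\HH_B$ by at most $n^{-1}\sum_{i\in B}L_i$. Hence, almost surely,
\[
\Gamma_B(y_0)\le\sum_{i\in B}L_i\Big(\frac2n+\mathbb P(\text{the letters at $i$ differ}\mid y_0)\Big).
\]
Taking expectations completes the proof of the lemma, and with it that of Theorem \ref{th:main}.
\end{proof}

\section{Applications}\label{sec:app}

Let $(T_n)$ be non-singular maps of $[0,1]^d$ satisfying (Dec). The consequences below were obtained in \cite{AR} for interval maps, under the additional hypotheses made there, following \cite{CMS}. We recall the short deductions. The constants $c,C>0$ depend only on the system and on $\alpha$.

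\subsection{Large deviations for ergodic sums}

Applying \eqref{eq:tail} to $K=\sum_k\psi_k(x_k)$ gives the following.

\begin{Pro}
If the functions $\psi_k$ are $\alpha$-H\"older with constant at most $1$, then for all $n\ge1$ and $t>0$,
\[
m\Big(\frac1n\sum_{k=0}^{n-1}\Big[\psi_k\circ T_1^k-\int\psi_k\circ T_1^k\Big]>t\Big)\le e^{-cnt^2}.
\]
\end{Pro}

\subsection{Empirical measure}

Let $\kappa_n(x)$ be the Kantorovich distance between the measures $\frac1n\sum_{k<n}\delta_{T_1^kx}$ and $\frac1n\sum_{k<n}(T_1^k)_\star m$.

\begin{Pro}
For all $n\ge1$ and $t>0$, we have $m(\kappa_n>\int\kappa_n+t/\sqrt n)\le e^{-ct^2}$. If $d=1$ and $\V={\rm BV}$, then moreover $\int\kappa_n\le C/\sqrt n$.
\end{Pro}

\begin{proof}
As a function of the orbit, $\kappa_n$ is separately Lipschitz with constants $1/n$. This gives the first claim. For the second, let $\chi=\one_{[0,z]}$. The densities $P_1^k\one$ are bounded in the algebra BV, by \eqref{eq:telescope} below. For $k\le l$, the covariance of $\chi\circ T_1^k$ and $\chi\circ T_1^l$ is therefore
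\[
\int\chi\cdot P_{k+1}^l\Big(\Big(\chi-\int\chi\circ T_1^k\Big)P_1^k\one\Big)=O(\theta_0^{l-k}).
\]
So the empirical distribution function has variance $O(1/n)$, uniformly in $z$. We conclude because $\kappa_n$ is the $L^1$ distance between the two distribution functions.
\end{proof}

\subsection{Efficiency of shadowing}

\begin{Pro}
Let $m(A)>0$, and put $\sigma_n(x)=\inf_{y\in A}\frac1n\sum_{k<n}|T_1^kx-T_1^ky|$. For all $n\ge1$ and $t>0$,
\[
m\Big(\sigma_n>\frac{C\sqrt{|\log m(A)|}+t}{\sqrt n}\Big)\le e^{-ct^2}.
\]
\end{Pro}

\begin{proof}
The function $\sigma_n$ comes from a separately Lipschitz observable with constants $1/n$, and it vanishes on $A$. Applying \eqref{eq:tail} to $-\sigma_n$ gives $m(A)\le\exp(-cn(\int\sigma_n)^2)$, which bounds the mean. It remains to apply \eqref{eq:tail} to $\sigma_n$.
\end{proof}

\section{Necessity of loss of memory}\label{sec:converse}

Consider the Lasota--Yorke inequality
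\begin{equation}\label{eq:LY}
|P_{k+1}^nf|_v\le C_1\big(\rho^{n-k}|f|_v+\|f\|_1\big),\qquad f\in\V,\quad 0\le k<n,
\end{equation}
with $C_1\ge1$ and $\rho<1$. It follows from the standing condition $(D_r)$ of \cite{CR,AR}, and it involves no mixing. Among systems that satisfy it, the hypothesis of Theorem \ref{th:main} cannot be weakened.

\begin{The}\label{th:converse}
For a sequential system satisfying \eqref{eq:LY}, the following are equivalent.
\begin{enumerate}
\item[(a)] {\rm (Dec)} holds.
\item[(b)] Inequality \eqref{eq:main} holds with $\alpha=1$ for all the measures $\mu_{s,\one}$, $s\ge0$, with a common constant.
\item[(c)] There is a sequence $\epsilon_n\to0$ such that, for all $s\ge0$ and all $1$-Lipschitz functions $\psi_j$, the sum $S=\sum_{j=0}^{n-1}\psi_j(x_{s+j})$ satisfies $\E|S-\E S|\le n\epsilon_n$ under $\mu_{s,\one}$.
\end{enumerate}
\end{The}

\begin{proof}
Theorem \ref{th:main} shows that (a) implies (b). By \eqref{eq:tail}, (b) implies (c) with $\epsilon_n=O(n^{-1/2})$.

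Assume (c). Let $\int f=0$ and $|f|_v\le1$, and put $f_j=P_{s+1}^{s+j}f$. By \eqref{eq:LY}, all the $f_j$ lie in the ball of $\V$ of radius $2C_1$. This ball is totally bounded in $L^1(m)$, by \eqref{eq:adm}. Given $\epsilon>0$, there is therefore a number $\Lambda$, independent of $f$, $s$ and $j$, and there are $\Lambda$-Lipschitz functions $\psi_j$, such that
\[
|\psi_j|\le1,\qquad \int\psi_jf_j\ge\|f_j\|_1-\epsilon .
\]
Let $S$ be the corresponding sum. The norms $\|f_j\|_1$ are nonincreasing and $\int f=0$. Splitting $f=E_kf+(f-E_kf)$ and using $\|E_kf\|_\infty\le2^{dk}$, we get
\[
n(\|f_n\|_1-\epsilon)\le\int(S-\E S)f(x_s)\,d\mu_{s,\one}\le2^{dk}\Lambda n\epsilon_n+Cn\beta^{-k}.
\]
Divide by $n$, and let $n\to\infty$, then $k\to\infty$ and $\epsilon\to0$. This shows that $\|f_n\|_1\to0$, uniformly in $f$ and $s$. By \eqref{eq:LY}, for a large fixed $n$,
\[
|f_{2n}|_v\le C_1(2C_1\rho^n+\|f_n\|_1)\le\tfrac12 .
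\]
Thus every product of $2n$ consecutive operators halves the norm of functions of mean zero. Together with \eqref{eq:LY}, this gives (Dec).
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:norm}}\label{app:norm}

(a) The inequality $||f|-|g||\le|f-g|$ gives $\omega_j(|f|)\le\omega_j(f)$. The operator $E_k$ contracts $L^1(m)$ and fixes the $\D_j$-measurable functions for $j\le k$. Hence $\omega_j(E_kf)\le\omega_j(f)$ for $j\le k$, while $\omega_j(E_kf)=0$ for $j\ge k$. For the same reason, $\|f-E_kf\|_1\le2\omega_k(f)$.

(b) For $j\ge k$ we have $\sum_{I\in\D_k}\omega_j(\one_If)=\omega_j(f)$. For $j<k$, this sum is at most $\|f\|_1$. So $\sum_I\|\one_If\|\le\|f\|+\lambda^k\|f\|_1/(\lambda-1)$.

(c) By \eqref{eq:adm}, $\omega_k(g)\le\min(\|g\|_1,C\lambda^{-2k}|g|_v)$. For $g\ne0$, use the first bound when $\lambda^{2k}\le|g|_v/\|g\|_1$ and the second otherwise, and sum the two geometric series.

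(d) Suppose first that $\int f=0$. Then $f=\sum_{j\ge1}f_j$ in $L^1(m)$, where $f_j=E_jf-E_{j-1}f$ has mean zero. We have $\|f_j\|_1\le2\omega_{j-1}(f)$ and $|f_j|_v\le C\lambda^{2j}\|f_j\|_1$. By (c) and (Dec),
\[
\|P_{k+1}^nf_j\|\le C\|f_j\|_1^{1/2}\big(\theta_0^{n-k}\lambda^{2j}\|f_j\|_1\big)^{1/2}\le C\theta^{n-k}\lambda^j\omega_{j-1}(f).
\]
The norm $\|\cdot\|$ is lower semicontinuous on $L^1(m)$, so summing over $j$ gives $\|P_{k+1}^nf\|\le C\theta^{n-k}\|f\|$.

Next, (Dec) and the identity
\begin{equation}\label{eq:telescope}
P_{k+1}^n\one=\one+\sum_{j=k+1}^nP_{j+1}^n(P_j\one-\one)
\end{equation}
show that $|P_{k+1}^n\one|_v\le C$. Hence $\|P_{k+1}^n\one\|\le C$, by (c). The general case follows by writing $f=(\int f)\one+(f-\int f)$. \qed

\end{document}
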